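\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{The quantum Sabine law for strong $\delta'$ barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

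\begin{document}

\begin{abstract}
We study the resonances of $-\Delta+\delta'_{\partial\Omega}\otimes V\partial_\nu$ at frequency $h^{-1}$, where $V$ is positive and of size $h^\alpha$. Galkowski proved a quantum Sabine law for this operator when $\Omega$ is strictly convex and $\alpha>5/6$. We prove the law for every $\alpha<1$, which is the whole range in which the barrier becomes opaque, and for every smooth convex domain, with no condition on the curvature. The constant is attained on balls. For an arbitrary smooth bounded $\Omega$ we prove that there is still a resonance free region of polynomial width, and that no exponent serves for all $\Omega$. In particular, if $V$ does not depend on frequency, high energy resonances satisfy $|\Im\lambda|\ge c|\lambda|^{-2}$ for convex barriers and $|\Im \lambda|\ge|\lambda|^{-N}$ for general ones.
\end{abstract}

\maketitle

\section{Introduction}

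A wave enclosed by a thin barrier leaks out a little at each reflection, and the imaginary parts of the scattering resonances measure how quickly it does so. The usual models for such barriers are $\delta$ and $\delta'$ interactions on a hypersurface \cite{BLL,Ex}. We consider the $\delta'$ interaction, which becomes more opaque as the frequency grows, and ask how close to the real axis its resonances can come.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with smooth boundary $\Gamma$ and outward unit normal $\nu$. Let $V$ be bounded, self-adjoint and invertible on $L^2(\Gamma)$. By \cite[Chapter 3]{G1}, $\lambda\neq0$ is a resonance of $-\Delta+\delta'_\Gamma\otimes V\partial_\nu$ exactly when there is a nonzero solution, locally $H^1$ up to $\Gamma$ from each side, of
\begin{equation}\label{e:main}
\begin{cases}
(-\Delta-\lambda^2)u=0&\text{in }\R^d\setminus\Gamma,\\
\partial_\nu u_1=\partial_\nu u_2,\quad u_2-u_1=V\partial_\nu u_1&\text{on }\Gamma,\\
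u\text{ is $\lambda$-outgoing.}
\end{cases}
\end{equation}
The subscripts $1$ and $2$ denote boundary values from inside and outside $\Omega$. Outgoing means that near infinity $u$ is the free resolvent $\mathcal R_0(\lambda)$ applied to a compactly supported function.

We write $\lambda=z/h$ and assume throughout that
\begin{equation}\label{e:V}
\begin{gathered}
V=h^\alpha V_0,\qquad \alpha<1,\qquad V_0\in\Psi^0(\Gamma)\text{ is self-adjoint with principal symbol }v,\\
|v|\ge c>0,\qquad\text{and}\qquad v>0\ \text{ if }\alpha\ge 2/3 .
\end{gathered}
\end{equation}
Here $\Psi^0(\Gamma)$ is the class of semiclassical pseudodifferential operators of order $0$, and $v$ does not depend on $h$. Fix $C_0>0$ and put
\[
\e:=h^{1-\alpha},\qquad \Lambda(h):=\{z:\ |\Re z-1|\le C_0h,\ -1\le \Im z\le0,\ z/h\text{ is a resonance}\}.
\]

To see what to expect, let $B^*\Gamma=\{|\xi'|<1\}$ be the open coball bundle and $\theta=(1-|\xi'|^2)^{1/2}$. A plane wave with tangential frequency $\xi'/h$ is reflected by a flat barrier with a coefficient $\mathsf R$ satisfying
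\[
-\log|\mathsf R|^2=\log\big(1+4\e^2(v\theta)^{-2}\big)\approx4\e^2(v\theta)^{-2}.
\]
Suppose that $\Omega$ is convex. A line through an interior point meets $\Gamma$ transversally, so the billiard ball map $\beta$ is a diffeomorphism of $B^*\Gamma$. Let $l(q)$ be the length of the chord from $q$ to $\beta q$. Sabine's rule predicts that the decay rate along a trajectory is the mean of $-\frac12\log|\mathsf R|^2$ divided by the mean of $l$. The slowest rate should thus be $\cS\e^2$, where
\begin{equation}\label{e:S}
\cS:=\sup_{N\ge1}\ \inf_{q\in B^*\Gamma}\ \frac{\sum_{j=1}^N2(v\theta)^{-2}(\beta^jq)}{\sum_{j=0}^{N-1}l(\beta^jq)} .
\end{equation}
Since $\theta\le1$, $l\le\operatorname{diam}\Omega$, and a diameter is a periodic trajectory, we have $0<\cS<\infty$. If $v$ is constant, then $\cS=2/(v^2\operatorname{diam}\Omega)$.

Galkowski \cite[Theorem 1.3 and Chapter 5]{G1} proved that Sabine's rule bounds the resonance widths from below when $\Omega$ is strictly convex, $v>0$ and $\alpha>5/6$. He showed that this bound is attained on the disk for $\alpha>1/2$, and pointed to the disk as evidence that $5/6$ is not the right threshold. The restriction excludes $\alpha=0$, the case of a single self-adjoint operator. For $\delta$ interactions there are logarithmic resonance free regions for very general $\Gamma$ \cite{GS}. The Sabine law was later extended to stronger $\delta$ interactions, transparent obstacles and boundary damping on strictly convex domains \cite{G2}. We are not aware of a later improvement for $\delta'$.

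Our first theorem removes both the lower bound on $\alpha$ and the curvature hypothesis.

\begin{theorem}[Quantum Sabine law]\label{t:sabine}
Let $\Omega$ be convex with smooth boundary and assume \eqref{e:V}. For every $\eta>0$ there is $h_0>0$ such that
\[
-\frac{\Im z}{h}\ge(\cS-\eta)\,h^{2-2\alpha},\qquad z\in\Lambda(h),\quad 0<h<h_0 .
\]
\end{theorem}

Since $\log(1+t)\le t$, this implies the law in its usual form, written with $\log|\mathsf R|^2$. Together with \cite{G1}, which covers $\alpha\geq1$, it shows that for positive $V$ on strictly convex domains the law holds for every real $\alpha$.

The polynomial width of the resonance free region needs no geometric hypothesis at all.

\begin{theorem}\label{t:general}
Let $\Omega$ be any bounded open set with smooth boundary and assume \eqref{e:V}. There are $N,h_0>0$ such that $-\Im z\ge h^N$ for all $z\in\Lambda(h)$ and $0<h<h_0$.
\end{theorem}

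Here $\Gamma$ may be disconnected, it may have contact of infinite order with lines, and the exterior of $\Omega$ may be trapping. By contrast, a transparent obstacle can have resonances $O(|\lambda|^{-\infty})$ close to the real axis even when it is strictly convex \cite{PV}.

The next theorem shows that the constant $\cS$ cannot be increased in general, that convexity cannot be dropped from Theorem \ref{t:sabine}, and that the sign condition in \eqref{e:V} is needed for $\alpha>2/3$.

\begin{theorem}\label{t:sharp}
Let $\alpha<1$. In each of the following cases there is a sequence $h\to0$, $z\in\Lambda(h)$, with the stated property.
\begin{enumerate}
\item If $\Omega$ is the unit ball in $\R^d$ and $V=h^\alpha$, then $-\Im z/h=(\cS+o(1))h^{2-2\alpha}$.
\item If $\Gamma$ consists of $m$ suitable concentric spheres and $V=h^\alpha$, then $-\Im z/h\asymp h^{m(2-2\alpha)}$.
\item If $\Omega$ is the unit disk, $\alpha>2/3$ and $V=-h^\alpha$, then $\Im z=O(h^\infty)$.
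\end{enumerate}
\end{theorem}

Taking $\alpha=0$ and $h=1/\Re\lambda$ gives the following.

\begin{corol}
Let $V\in C^\infty(\Gamma)$ be real and nowhere zero. There is $N$ such that all resonances with $|\arg\lambda|<\pi/4$ and $|\lambda|$ large satisfy $\Im\lambda\le-|\lambda|^{-N}$. If $\Omega$ is convex, they satisfy
\[
\Im\lambda\le-(\cS-o(1))|\lambda|^{-2}.
\]
\end{corol}

\begin{remark}
Our proof gives no explicit value of $N$, and we show that $\cS$ is attained only for balls. We also leave open the case $\alpha=2/3$, $v<0$.
\end{remark}

\subsection{Outline of the article}
The energy lost in one reflection has size $\e^2$. For small $\alpha$ this is far below the errors in the symbol calculus for the reflected wave. We therefore measure the transmitted wave instead, and recover $\Im z$ from its flux at infinity. The main difficulty is at glancing, where no parametrix is available in our generality. In its place we use an energy on the hypersurfaces parallel to $\Gamma$, cut off spectrally on a scale slightly \emph{finer} than the Airy scale $h^{2/3}$. Convexity makes this energy almost monotone in a thin layer, and outside the layer free propagation suffices.

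Several ingredients are borrowed. Energies on parallel hypersurfaces and the associated differential inequality were used by Hassell--Tao \cite{HT}, and with spectral cutoffs on the scale $h^{2/3}$ by Barnett--Hassell--Tacy \cite{BHT}. Lemma \ref{l:trace} adapts to a transmission problem the proof in \cite{BHT} of Tataru's trace bound \cite{Ta}. Boundary defect measures are used as in \cite{GL,Mi}, and the commutant in Section \ref{s:flat} is of the kind introduced by Melrose--Sj\"ostrand \cite{MS}.

Sections \ref{s:prelim} and \ref{s:est} contain estimates valid for every $\Omega$. Theorem \ref{t:sabine} is proved in Section \ref{s:convex}, Theorem \ref{t:general} in Section \ref{s:general}, and Theorem \ref{t:sharp} in Appendix \ref{s:model}.

\section{Preliminaries}\label{s:prelim}

\subsection{Semiclassical notation}
We use the semiclassical calculus, G\aa rding's inequality, defect measures and interior propagation of singularities as presented in \cite{Zw} and \cite[Appendix E]{DZ}. For $0\le\rho<1/2$, $\Psi^{\rm comp}_\rho$ denotes the compactly microlocalized operators whose symbols lose $h^{-\rho}$ with each derivative. Real symbols are quantized as self-adjoint operators. We write $Q\prec\tilde Q$ if $\tilde Q=I$ microlocally near $\WF(Q)$.

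A family is \emph{tempered} if it is $O(h^{-M})$ for some $M$, and \emph{negligible} if it is $O(h^\infty)$. We often bound a cut off quantity in terms of $h^c$, $c>0$, times the same quantity with larger cutoffs. To \emph{iterate} such a bound is to apply it along an arbitrarily long finite chain of nested cutoffs, using temperedness at the last step.

Fix $0<\sigma<1/100$ so small that $\e\le h^{5\sigma}$, and also $\e\le h^{1/3+\sigma}$ if $\alpha<2/3$. Put
\[
\tau_0:=h^{2/3+\sigma}.
\]

\subsection{Resonant states}
Until the end of Section \ref{s:general} we consider a sequence $h\to0$, $z\in\Lambda(h)$, with $|\Im z|\le C\e^2h$, and corresponding solutions $u$ of \eqref{e:main}. We write
\[
z^2=E-2ih\gamma,\qquad E=1+O(h),\qquad \gamma=-(1+O(h))\Im z/h\in[0,C\e^2].
\]
Choose $\varrho_0$ with $\overline\Omega\subset B(0,\varrho_0)$ and normalize $\|u\|_{L^2(B(0,3\varrho_0))}=1$. Norms and inner products without subscripts are those of $L^2(\Gamma)$. With
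\[
\phi:=u_2-u_1,\qquad A:=V_0^{-1}\in\Psi^0(\Gamma),
\]
the transmission condition reads $h\partial_\nu u=\e A\phi$. If $v>0$, then $A\ge0$ for small $h$.

Let $\chi\in\Cc(\R^d)$ be real and equal to $1$ near $\overline\Omega$, and let $\varrho\ge\varrho_0$. Green's formula gives
\begin{gather}
\int_{\R^d\setminus\Gamma}\chi\,(|h\nabla u|^2-E|u|^2)+h\e\la A\phi,\phi\ra=\frac{h^2}2\int|u|^2\Delta\chi,\label{e:green}\\
\Im\int_{|x|=\varrho}\bar u\,h\partial_{|x|}u=2\gamma\,\|u\|^2_{L^2(B(0,\varrho))}.\label{e:flux}
\end{gather}
If $\supp\chi\subset B(0,\varrho_0)$, the outgoing condition gives $(1-\chi)u=\mathcal R_0(z/h)[\Delta,\chi]u$, and $[\Delta,\chi]u=O_{L^2}(h^{-1})$. The cut off free resolvent is $O(h)$, so $u$ is bounded in $L^2_{\rm loc}$. Off the diagonal its kernel is $e^{iz|x-\tilde x|/h}$ times a symbol. Hence
\begin{equation}\label{e:out}
\WF(u)\cap\{|x|>2\varrho_0\}\subset\{|\xi|=1,\ x\cdot\xi>|x|/2\}.
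\end{equation}
Averaging \eqref{e:flux} in $\varrho$ and using \eqref{e:out} and G\aa rding's inequality, we get
\begin{equation}\label{e:far}
\|u\|^2_{L^2(\mathcal K)}\le C\gamma+O(h^\infty),\qquad \mathcal K\Subset\{|x|>2\varrho_0\}.
\end{equation}
By \eqref{e:green}, the trace inequality \eqref{e:tr} below, and $\e\to0$, the family $u$ is locally bounded in $H^1_h$ on each side of $\Gamma$. Repeated use of elliptic regularity for the Neumann problem shows that it is locally tempered in every Sobolev norm on each side. By interpolation, whatever is negligible in $L^2$ is negligible with all derivatives, up to $\Gamma$.

\subsection{Normal coordinates}
Near $\Gamma$ write $x=x'+y\nu(x')$, $|y|<y_0$, and $dx=J\,dy\,dS(x')$. Put $U=J^{1/2}u$. We regard $U$ as a function of $y\ne0$ with values in $L^2(\Gamma)$, and use primes for derivatives in $y$. We write $\cC=\{0<|y|<y_0\}\times\Gamma$ and $\jump f=f(+0)-f(-0)$. If $f$ vanishes near $|y|=y_0$, then
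\begin{equation}\label{e:tr}
h\|f(\pm0)\|^2\le2\|f\|_\cC\|hf'\|_\cC .
\end{equation}
With $H=\frac12\partial_yJ|_{y=0}$, problem \eqref{e:main} becomes
\begin{equation}\label{e:U}
h^2U''+R(y)U=2ih\gamma U,\qquad \jump U=\phi,\qquad hU'(\pm0)=\e A\phi+hHU(\pm0).
\end{equation}
Here
\[
R(y)=E+h^2\operatorname{div}_\Gamma\big((I+y\,d\nu)^{-2}\nabla_\Gamma\big)+h^2w(y,x')
\]
with $w$ smooth and real. This operator is self-adjoint on $L^2(\Gamma)$. Its principal symbol is $r=1-|(I+y\,d\nu)^{-1}\xi'|^2$. We put $R_0=R(0)$ and $r_0=r|_{y=0}$. Since $d\nu\ge0$ on a convex boundary,
\begin{equation}\label{e:mono}
R'\ge-Ch^2\qquad\text{if $\Omega$ is convex.}
\end{equation}

For a solution of $h^2W''+RW=hF$ define $\cE[W]=\|hW'\|^2+\la RW,W\ra$. Then
\begin{gather}
\cE[W]'=\la R'W,W\ra+2\Re\la F,hW'\ra,\label{e:E}\\
\tfrac{h^2}2(\|W\|^2)''-h\Re\la F,W\ra=\|hW'\|^2-\la RW,W\ra=2\|hW'\|^2-\cE[W].\label{e:n}
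\end{gather}

\section{Estimates near the barrier}\label{s:est}

\subsection{An energy inequality and the elliptic region}

\begin{lemma}\label{l:energy}
Let $Q(y)\prec\tilde Q(y)$ be smooth families in $\Psi^0(\Gamma)$. Let $\zeta\in\Cc((-y_0,y_0);[0,1])$, possibly depending on $h$, have $\zeta(0)=1$ and $|\zeta'|\le Ch^{-1/2}$. Put $W=\zeta QU$, and let $\cN$ be the $H^1_h$ norm of $\tilde QU$ on $\cC\cap\{y\in\supp\zeta\}$. Then
\[
\tfrac12\|hW'\|_\cC^2-\la RW,W\ra_\cC\le C\tau_0\cN^2+O(h^\infty).
\]
\end{lemma}

\begin{proof}
We omit negligible terms. The function $Z=QU$ solves $h^2Z''+RZ=hF$ with $\|\zeta F\|_\cC\le C\cN$. Pairing with $\zeta^2Z$ gives
\[
\|hW'\|_\cC^2-\la RW,W\ra_\cC+h\Re\jump{\la hZ',Z\ra}=h^2\|\zeta'Z\|_\cC^2-h\Re\la F,\zeta^2Z\ra_\cC=O(h\cN^2).
\]
By \eqref{e:U} and \eqref{e:tr}, the jump term equals $h\e\la AQ\phi,Q\phi\ra+O(h\cN^2)$. If $v>0$, its main part is nonnegative. Otherwise $\e^2\le\tau_0$, and by \eqref{e:tr} the main part is bounded in modulus by $C\e\|W\|_\cC\|hW'\|_\cC\le\frac12\|hW'\|^2_\cC+C\tau_0\cN^2$.
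\end{proof}

If $Q$ is microsupported in $\{r\le-c\la\xi'\ra^2\}$, then G\aa rding's inequality and the lemma give $\|W\|^2_{H^1_h(\cC)}\le C\tau_0\cN^2+O(h^\infty)$. By iteration,
\begin{equation}\label{e:ell}
U\text{ is negligible microlocally in }\{r<0\},\text{ up to $y=\pm0$ and including fiber infinity.}
\end{equation}

This lets us make $R$ bounded. Decrease $y_0$ so that $r\le1-|\xi'|^2/2$. Let $X=\chi(-h^2\Delta_\Gamma)$, where $\chi\in\Cc(\R;[0,1])$ equals $1$ on $[0,10]$. \emph{From now on we replace $R$ by $XRX+X^2-I\in\Psi^0(\Gamma)$.} By \eqref{e:ell} this adds only a negligible term to the equation in \eqref{e:U}. It preserves \eqref{e:mono}, Lemma \ref{l:energy}, the set $\{r\ge0\}$, and the symbol near that set.

\subsection{Spectral cutoffs}
For $\tau_0\le\tau\le1$ and a function $f$ on $\R$ we write $f_\tau=f(R/\tau)$. In this subsection $R(y)$ may be any smooth self-adjoint family in $\Psi^0(\Gamma)$.

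\begin{lemma}\label{l:calc}
Let $T=R/\tau$, $B\in\Psi^0(\Gamma)$, $f\in C^\infty(\R)$ and $n\ge1$. Then, in operator norm,
\begin{align}
Bf_\tau&=\sum_{j<n}\frac{(-1)^j}{j!}(f^{(j)})_\tau\ad_T^jB+O((h/\tau)^n)&&\text{if }f'\in\Cc,\label{e:c1}\\
\tau\,\partial_yf_\tau&=\sum_{j<n}\frac{(-1)^j}{(j+1)!}(f^{(j+1)})_\tau\ad_T^jR'+O((h/\tau)^n)&&\text{if }f''\in\Cc.\label{e:c2}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\ad_T^jB\|\le C_j(h/\tau)^j$. For $f\in\Cc$ insert the identities
\[
Be^{itT}=e^{itT}e^{-it\ad_T}B,\qquad \tau\,\partial_ye^{itT}=it\,e^{itT}\int_0^1e^{-ist\ad_T}R'\,ds
\]
in the Fourier inversion formula for $f(T)$, and expand $e^{-it\ad_T}$ by Taylor's formula. The remainders are at most $C(h/\tau)^n$ times the $L^1$ norm of the Fourier transform of $f^{(n)}$, respectively $f^{(n+1)}$. In general replace $f$ by $f\chi(\cdot/M)$, where $\chi\in\Cc$ equals $1$ on $[-1,1]$ and $M>\|T\|$. Under the stated hypotheses those $L^1$ norms stay bounded as $M\to\infty$.
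\end{proof}

We record three consequences, under the same hypotheses on $f$. If $k$ is a bounded Borel function vanishing on $\supp f$, then
\begin{equation}\label{e:disj}
k_\tau Bf_\tau,\quad f_\tau Bk_\tau,\quad k_\tau\,\partial_yf_\tau\quad\text{are negligible.}
\end{equation}
If $f'\in\Cc$, then
\begin{equation}\label{e:comm}
[B,f_\tau]=O(h/\tau),\qquad R[B,f_\tau]=O(h),\qquad [B,f_\tau]R=O(h).
\end{equation}
If $f'$ is a finite sum $\sum p_i^2$ with $p_i$ real and $p_i'\in\Cc$, then comparing \eqref{e:c1} and \eqref{e:c2} with $n=2$ gives
\begin{equation}\label{e:sq}
\tau\,\partial_yf_\tau=\sum (p_i)_\tau R'(p_i)_\tau+O(h^2/\tau^2).
\end{equation}

Let $g_0(s)=(1+\exp(\frac1s-\frac1{1-s}))^{-1}$ on $(0,1)$, extended by $0$ to the left and by $1$ to the right. A \emph{step} is a function $g(s)=g_0(s/a-1)$ with $a>0$ fixed. The functions $\sqrt g$, $\sqrt{1-g}$ and $\sqrt{g'}$ are smooth, and the step $\tilde g(s)=g(3s)$ equals $1$ near $\supp g$. Define
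\[
\cE_{g,\tau}[W]=\la g_\tau hW',hW'\ra+\la Rg_\tau W,W\ra\ \ge\ \|g_\tau hW'\|^2+a\tau\|g_\tau W\|^2 .
\]

\begin{lemma}\label{l:mono}
Suppose that $R'\ge-Ch^2$, that $W$ and $W'$ are tempered, and that $h^2W''+RW=hF$. Then
\[
\cE_{g,\tau}[W]'\ge-Ch^2\tau^{-3}\,\cE_{\tilde g,\tau}[W]-2|\la g_\tau F,hW'\ra|-O(h^\infty).
\]
\end{lemma}

\begin{proof}
The equation gives
\begin{equation}\label{e:Eg}
\cE_{g,\tau}[W]'=\la(\partial_yg_\tau)hW',hW'\ra+\la\partial_y(Rg_\tau)W,W\ra+2\Re\la g_\tau F,hW'\ra .
\end{equation}
Both $g'$ and $(sg)'=(\sqrt g)^2+(\sqrt{sg'})^2$ are sums of squares as in \eqref{e:sq}. Hence $\partial_yg_\tau\ge-Ch^2\tau^{-3}$ and $\partial_y(Rg_\tau)\ge-Ch^2\tau^{-2}$. By \eqref{e:disj}, multiplying either operator on both sides by $\tilde g_\tau$ changes it negligibly. The first two terms of \eqref{e:Eg} are therefore bounded below by $-Ch^2\tau^{-3}(\|\tilde g_\tau hW'\|^2+\tau\|\tilde g_\tau W\|^2)-O(h^\infty)$.
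\end{proof}

\subsection{Free propagation close to the barrier}
Let $\mathsf d$ be the signed distance to $\Gamma$, with either choice of sign. Let $Y=ch^\rho$ with $0\le\rho<1/2$. The distribution $(-h^2\Delta-z^2)u$ is tempered and supported on $\Gamma$. By ellipticity, in $\{|\mathsf d|\ge Y\}$ the function $u$ is therefore microlocalized to any fixed neighborhood of $|\xi|=1$.

\begin{lemma}\label{l:free}
Let $t_0>0$ and let $\mathcal O\subset T^*\R^d$ be bounded and open, with $\mathsf d$ smooth near its closure. Suppose that $t\mapsto\mathsf d(x+t\xi)$ is convex on $[-t_0,t_0]$ for all $(x,\xi)\in\mathcal O$. Let $\mathcal K$ be a compact neighborhood of $\{x\pm t_0\xi:(x,\xi)\in\overline{\mathcal O}\}$. If $B\in\Psi^{\rm comp}_\rho(\R^d)$ is microsupported in $\{\mathsf d\ge Y\}$ and in a compact subset of $\mathcal O$, then
\[
\|Bu\|_{L^2}\le C\|u\|_{L^2(\mathcal K)}+O(h^\infty).
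\]
\end{lemma}

\begin{proof}
Up to a negligible term, $B=a_+^w+a_-^w$, where $a_\pm\in S_\rho$ is supported in $\mathcal O\cap\{\mathsf d\ge Y/2,\ \pm\xi\cdot\nabla\mathsf d\ge-Y/(4t_0)\}$. By convexity, $a_t(x,\xi):=a_\pm(x-t\xi,\xi)$ is supported in $\{\mathsf d\ge Y/4\}$ for $0\le\pm t\le t_0$.

Let $P=-h^2\Delta$ and let $\chi\in\Cc$ equal $1$ on a large ball. Then $a_t^w(P-z^2)\chi u$ is negligible, and $\partial_ta_t^w=-\frac i{2h}[P,a_t^w]$ exactly. So $u_t=a_t^w\chi u$ solves $\partial_tu_t=-\frac i{2h}(P-z^2)u_t+O(h^\infty)$. Since $\Im z^2=O(h)$, this gives $\|u_0\|_{L^2}\le C\|u_{\pm t_0}\|_{L^2}+O(h^\infty)$. The base projection of $\supp a_{\pm t_0}$ lies in the interior of $\mathcal K$, and the lemma follows.
\end{proof}

\section{Resonance free regions for convex barriers}\label{s:convex}

In this section $\Omega$ is convex and $0\in\Omega$, so that $b:=x\cdot\nu>0$ on $\Gamma$. We pass to a subsequence along which $\gamma/\e^2\to\gamma_0$. Theorem \ref{t:sabine} will follow once we show that $\gamma_0\ge\cS$.

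\subsection{The transmitted wave}
The signed distance $y$ is now convex on $\R^d$ and smooth in $\{y>-y_0\}$. Apply Lemma \ref{l:free} with $\mathcal O\subset\{1/2<|\xi|<2\}$ and $t_0$ large, and use \eqref{e:far}. For $Y=ch^\rho$, $0\le\rho<1/2$, and any fixed $\varrho$, we obtain
\begin{equation}\label{e:ext}
\|u\|_{H^1_h(\{y\ge Y,\ |x|\le\varrho\})}\le C\e .
\end{equation}

\begin{lemma}\label{l:trans}
For every step $g$,
\[
\sup_{0<y\le h^{4\sigma}}\cE_{g,\tau_0}[U]\le C\e^2h^{-4\sigma},\qquad \sup_{0<y\le y_0/2}\cE_{g,h^{1/2}}[U]\le C\e^2 .
\]
\end{lemma}

\begin{proof}
Let $(\tau,Y)$ be $(\tau_0,h^{4\sigma})$ or $(h^{1/2},y_0/2)$. In both cases $Yh^2\tau^{-3}\le Ch^\sigma$. By \eqref{e:ext} there is $y_*\in(Y,2Y)$ with $\|U(y_*)\|^2+\|hU'(y_*)\|^2\le C\e^2/Y$.

Apply Lemma \ref{l:mono} with $F=2i\gamma U+O(h^\infty)$. We have $2|\la g_\tau F,hU'\ra|\le\cE_{g,\tau}[U]+\|F\|^2$ and $\|F\|^2_\cC\le C\e^4$. Gronwall's inequality gives
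\[
\sup_{(0,y_*]}\cE_{g,\tau}[U]\le C\e^2/Y+Ch^\sigma\sup_{(0,y_*]}\cE_{\tilde g,\tau}[U],
\]
and we iterate.
\end{proof}

Let $\Pi_s=1_{[s,\infty)}(R_0)$. By \eqref{e:disj}, $\Pi_{c\tau}B=\Pi_{c\tau}B\Pi_{c\tau/2}+O(h^\infty)$ for $B\in\Psi^0(\Gamma)$. Since $\phi=\e^{-1}V_0(hU'(+0)-hHu_2)$, Lemma \ref{l:trans} at $y=+0$ yields
\begin{equation}\label{e:bdry}
\begin{gathered}
\|\Pi_{\tau_0}hU'(+0)\|+\|R_0^{1/2}\Pi_{\tau_0}u_2\|\le C\e h^{-2\sigma},\\
\|\Pi_{\tau_0}\phi\|\le Ch^{-2\sigma},\qquad\|\Pi_{h^{1/2}}\phi\|\le C .
\end{gathered}
\end{equation}
Write $u_1=u_2-\phi$ and split the spectrum of $R_0$ at $h^{1/2}$. For fixed $\eta>0$ we get
\begin{equation}\label{e:near}
\|R_0^{1/2}1_{[\tau_0,2\eta]}(R_0)u_j\|^2\le C(\e^2h^{-4\sigma}+h^{1/2-4\sigma}+\eta)=C\eta+o(1),\qquad j=1,2,
\end{equation}
with $C$ independent of $\eta$.

\subsection{The hyperbolic region}

\begin{lemma}\label{l:hyp}
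The family $u_1$ is bounded microlocally in $B^*\Gamma$. Let $\mu_1$ be its defect measure there, along a subsequence, and put $m=\frac14\theta\mu_1$. Then $m$ is $\beta$-invariant and
\begin{equation}\label{e:loss}
\int2(v\theta)^{-2}\,dm\le\gamma_0 .
\end{equation}
In particular, $m$ is finite.
\end{lemma}

\begin{proof}
Let $W$ be either $U$ on $y<0$ or $\e^{-1}U$ on $y>0$. If $Q$ is compactly microlocalized in $B^*\Gamma$, then $QW$ and $QhW'$ are bounded, uniformly for small $|y|$. For $y>0$ this follows from Lemma \ref{l:trans}. For $y<0$ it follows from \eqref{e:Eg} with $\tau=1$, which shows that $\cE_{g,1}[U]$ and its derivative are bounded in $L^1_y$.

Pass to a subsequence along which the following measures exist. Let $\mu$ be the defect measure of $u$ over $\Omega$ in the first case, and of $u/\e$ over $\R^d\setminus\overline\Omega$ in the second; see \eqref{e:ext}. It is supported on $|\xi|=1$, and it is invariant under the straight line flow because $\gamma\to0$. Let $m_\pm$ be the defect measures on $B^*\Gamma$ of
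\[
\tfrac12\big(\Op(\theta^{1/2})W\pm\Op(\theta^{-1/2})hD_yW\big)\big|_{y=0},
\]
where the operators are defined microlocally in $B^*\Gamma$. For $q=(x',\xi')\in B^*\Gamma$ put $q_\pm=(x',\xi'\pm\theta\nu)$. We claim that
\begin{equation}\label{e:rays}
\mu=m_\pm\otimes dt\quad\text{on the rays through the points $q_\pm$, on the given side of $\Gamma$.}
\end{equation}

By invariance, \eqref{e:rays} holds with some Radon measures $\tilde m_\pm$ in place of $m_\pm$. Take real $a_0,a_1\in\Cc(B^*\Gamma)$, put $A_j=\Op(a_j)$, and let
\[
I(y)=\Re\la A_0hD_yW,W\ra+\tfrac12\la A_1hW',hW'\ra+\tfrac12\Re\la A_1RW,W\ra .
\]
When $I'$ is computed from \eqref{e:U}, the terms of order $h^{-1}$ combine into the bounded operators $h^{-1}[R,A_j]$. So $I$ is Lipschitz up to $y=0$, uniformly in $h$. Let $\xi_y$ be dual to $y$. On $\supp\mu$ we have $r=\xi_y^2$, and $dy=\xi_y\,dt$ along rays. For a test function $\zeta(y)$ supported near but not at $0$,
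\[
\int\zeta I\,dy\to\int\zeta(y)\,\xi_y(a_0+a_1\xi_y)\,d\mu .
\]
Letting $\zeta$ concentrate at $0$ gives
\[
\lim_{h\to0} I(0)=\int(a_0+a_1\theta)\,d\tilde m_+-\int(a_0-a_1\theta)\,d\tilde m_- .
\]
The definition of $m_\pm$ gives the same formula with $m_\pm$. As $a_0,a_1$ are arbitrary, \eqref{e:rays} follows.

Consider first the inside. Microlocally in $B^*\Gamma$, $\phi$ is bounded, so $hU'(-0)=o(1)$ by \eqref{e:U}. Hence $m_+=m_-=m$. The chord leaving from $q_-$ arrives at $(\beta q)_+$, so \eqref{e:rays} gives $\beta_*m=m$.

Now consider the outside. The ray arriving at $q_-$ comes from infinity without meeting $\Gamma$, so $m_-=0$ by \eqref{e:out}. Therefore $m_+$ is the defect measure of $\Op(\theta^{-1/2})hD_yW(+0)$. Microlocally in $B^*\Gamma$ we have $u_2=O(\e)$, and thus $hW'(+0)=-Au_1+o(1)$. It follows that
\[
m_+=v^{-2}\theta^{-1}\mu_1=4(v\theta)^{-2}m .
\]
Take $0\le\chi\in\Cc((3\varrho_0,\infty))$ with $\int\chi=1$. By \eqref{e:flux} and \eqref{e:far},
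\[
2\gamma_0=\int\chi(|x|)\frac{x\cdot\xi}{|x|}\,d\mu .
\]
The integrand is nonnegative on $\supp\mu$. The rays leaving from the points $q_+$ are disjoint and never return to $\Gamma$, and the integral of the integrand along each of them is $1$. Hence $2\gamma_0\ge m_+(B^*\Gamma)$, which is \eqref{e:loss}.
\end{proof}

\subsection{The glancing region}
It remains to show that $m$ accounts for all the mass of $u$. We need two estimates for this.

\begin{lemma}\label{l:trace}
We have $\|U(y)\|^2\le Ch^{-2/3}$ for $0<|y|\le h^{2/3}$.
\end{lemma}

\begin{proof}
By \eqref{e:E}, $\cE[U]$ and its derivative are bounded in $L^1_y$, so $|\cE[U]|\le C$. By \eqref{e:n}, the function $n(y)=\|U(y)\|^2+\|U(-y)\|^2$, $y>0$, satisfies $n''\ge-Ch^{-2}$. Moreover
\[
n'(0)=2h^{-1}\e\la A\phi,\phi\ra+O(n(0))\ge-Ch^{-2/3}n(0),
\]
because either $A\ge0$ or $\e\le h^{1/3}$. Hence $n\ge\frac12n(0)-Ch^{-2/3}$ on $[0,ch^{2/3}]$ for some $c>0$. Since $\int n\le C$, we get $n(0)\le Ch^{-2/3}$. The same bound holds at some point of $[h^{2/3},2h^{2/3}]$, and $n+Ch^{-2}y^2$ is convex. This proves the lemma.
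\end{proof}

Let $g$ be the step with $a=1$, and put
\[
K=\sqrt{1-g}\,(R_0/\tau_0),\qquad\cQ(f)=\Re\la bR_0f,f\ra=\la R_0b^{1/2}f,b^{1/2}f\ra+O(h)\|f\|^2 .
\]
By Lemma \ref{l:trace}, errors of size $h\|u_j\|^2$ tend to $0$.

\begin{lemma}\label{l:glance}
$\cQ(Ku_1)-\cQ(Ku_2)\to0$.
\end{lemma}

\begin{proof}
Let $L=h^{2/3-\sigma}$. By \eqref{e:comm}, $[R(y),K]=[R(y)-R_0,K]=O(|y|h/\tau_0)$. So both $Z=KU$ and $Z=b^{1/2}KU$ satisfy
\begin{equation}\label{e:Z}
h^2Z''+RZ=hF,\qquad\|F(y)\|\le Ch^{-2\sigma}\|U(y)\|+O(h^\infty),\qquad 0<|y|\le2L .
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{e:normal}
\int_{0<|y|<L}\|KhU'\|^2\,dy\le C\tau_0 .
\end{equation}
Let $\zeta=\zeta_0(y/L)$, where $0\le\zeta_0\in\Cc((-2,2))$ equals $1$ on $[-1,1]$. Note that $h^2|\zeta''|\le C\tau_0$.

For $0<y<y_0/2$, \eqref{e:E}, \eqref{e:mono} and \eqref{e:ext} give $\cE[U]\le C(\e^2+h^2)\le Ch^{10\sigma}$. Integrating \eqref{e:n} for $U$ against $\zeta$, we obtain
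\begin{equation}\label{e:plus}
2\int_{y>0}\zeta\|hU'\|^2\,dy+h\Re\la hU'(+0),u_2\ra\le C\tau_0 .
\end{equation}
For $y<0$, \eqref{e:mono} gives $\la RKU,KU\ra\le(2\tau_0+Ch^2)\|KU\|^2$. Integrating \eqref{e:n} for $KU$ against $\zeta$ and using \eqref{e:Z}, we obtain
\begin{equation}\label{e:minus}
\int_{y<0}\zeta\|KhU'\|^2\,dy-h\Re\la KhU'(-0),Ku_1\ra\le C\tau_0 .
\end{equation}
By \eqref{e:bdry},
\[
h|\la(I-K^2)hU'(+0),u_2\ra|\le Ch\,\e^2h^{-4\sigma}\tau_0^{-1/2}\le C\tau_0 .
\]
By \eqref{e:U}, \eqref{e:comm} and Lemma \ref{l:trace}, the sum of the boundary terms in \eqref{e:plus} and \eqref{e:minus} is therefore
\[
h\e\la AK\phi,K\phi\ra+O\big(h\e\cdot h\tau_0^{-1}\cdot h^{-2/3}+h^{4/3}+\tau_0\big)=h\e\la AK\phi,K\phi\ra+O(\tau_0).
\]
The main term is nonnegative if $v>0$. Otherwise it is $O(\e h^{1/3})=O(\tau_0)$. Adding \eqref{e:plus} and \eqref{e:minus} proves \eqref{e:normal}.

\emph{Step 2.} Let $Z=b^{1/2}KU$ and $\ell=h^{2/3+\sigma/4}$, and let $\mathcal I$ be $(0,\ell)$ or $(-\ell,0)$. By \eqref{e:normal} and Lemma \ref{l:trace},
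\[
\int_{\mathcal I}\|hZ'\|^2\le C\tau_0,\qquad\int_{\mathcal I}\|U\|^2\le Ch^{\sigma/4}.
\]
By \eqref{e:E} and \eqref{e:Z}, the oscillation of $\cE[Z]$ on $\mathcal I$ tends to $0$. Take $\zeta_1\in\Cc(\mathcal I)$ with $\int\zeta_1=1$, $|\zeta_1|\le C/\ell$ and $|\zeta_1'|\le C/\ell^2$. By \eqref{e:n},
\begin{align*}
\int\zeta_1\cE[Z]&=\int\zeta_1\big(2\|hZ'\|^2+h\Re\la F,Z\ra\big)+h\int\zeta_1'\Re\la hZ',Z\ra\\
&=O\big(\tau_0\ell^{-1}+h^{1-2\sigma}\ell^{-1}+h\ell^{-2}\tau_0^{1/2}h^{\sigma/8}\big)=O(h^{\sigma/8}).
\end{align*}
Thus $\cE[Z](\pm0)\to0$, and so
\[
\cQ(Ku_1)-\cQ(Ku_2)=\|hZ'(+0)\|^2-\|hZ'(-0)\|^2+o(1).
\]
By \eqref{e:U} and Lemma \ref{l:trace}, $hZ'(\pm0)=O(h^{-1/3})$ and $\jump{hZ'}=O(h^{2/3})$. The right hand side therefore tends to $0$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:sabine}}
We use a Rellich identity. Let $\chi\in\Cc(\R^d)$ be real and equal to $1$ on $B(0,3\varrho_0)$. Integrate over $\R^d\setminus\Gamma$ the divergence of
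\[
\chi\Big(2\Re\big((x\cdot h\nabla\bar u)\,h\nabla u\big)+x\,(E|u|^2-|h\nabla u|^2)\Big).
\]
The terms containing $\nabla\chi$ or $\gamma$ are $O(\e^2)$. The others give
\[
\int\chi\big(2|h\nabla u|^2+d\,(E|u|^2-|h\nabla u|^2)\big)=2+o(1),
\]
by \eqref{e:green} and Lemma \ref{l:trace}. On $\Gamma$ the terms $b|h\partial_\nu u|^2$ from the two sides cancel. The mixed terms add up to $-2\e\Re\la A\phi,x\cdot h\nabla_\Gamma\phi\ra$. This is $O(\e h)\|\phi\|^2+O(h^\infty)=o(1)$, because $x\cdot h\nabla_\Gamma$ has imaginary principal symbol, $A$ has real principal symbol, and $\phi$ is compactly microlocalized. The remaining terms are $\int_\Gamma b\,(E|u_j|^2-|h\nabla_\Gamma u_j|^2)=\cQ(u_j)+o(1)$. Hence
\begin{equation}\label{e:rellich}
\cQ(u_1)-\cQ(u_2)=2+o(1).
\end{equation}

Fix a small $\eta>0$ and put
\[
K_1=\sqrt g\,(R_0/\tau_0)\,\sqrt{1-g}\,(R_0/\eta),\qquad K_2=\sqrt g\,(R_0/\eta),
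\]
so that $K^2+K_1^2+K_2^2=I$. By \eqref{e:comm},
\[
\cQ(u_j)=\cQ(Ku_j)+\cQ(K_1u_j)+\cQ(K_2u_j)+o(1).
\]
The terms with $K$ contribute $o(1)$ to \eqref{e:rellich}, by Lemma \ref{l:glance}.

Next let $f=K_1u_j$ and $M>\max b$. By \eqref{e:disj}, the projections of $b^{1/2}f$ and $(M-b)^{1/2}f$ onto $\{R_0<0\}$ are negligible. Hence $-o(1)\le\cQ(f)\le M\la R_0f,f\ra+o(1)$, and \eqref{e:near} gives $|\cQ(f)|\le C\eta+o(1)$.

Finally, $K_2$ is a pseudodifferential operator compactly microlocalized in $B^*\Gamma$. So $\cQ(K_2u_2)\to0$ and $\cQ(K_2u_1)\to4\int b\theta\,g(\theta^2/\eta)\,dm$. Letting $h\to0$ and then $\eta\to0$ in \eqref{e:rellich}, we obtain $2\int b\theta\,dm=1$.

If $q=(x',\xi')$ and $\varphi(q)=x'\cdot\xi'$, then computing the increment of $x\cdot\xi$ along a chord gives
\[
l=(\varphi+b\theta)\circ\beta-(\varphi-b\theta).
\]
Since $m$ is finite and invariant, $\int l\,dm=2\int b\theta\,dm=1$. Let $\cS_N$ be the infimum in \eqref{e:S}. By \eqref{e:loss} and invariance,
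\[
\gamma_0\ge\frac1N\int\sum_{j=1}^N2(v\theta)^{-2}\circ\beta^j\,dm\ge\frac{\cS_N}N\int\sum_{j=0}^{N-1}l\circ\beta^j\,dm=\cS_N .
\]
Thus $\gamma_0\ge\cS$, and Theorem \ref{t:sabine} is proved.\qed

\section{Resonance free regions for general barriers}\label{s:general}

Suppose that Theorem \ref{t:general} fails. Then there is a sequence as in Section \ref{s:prelim} with $\gamma=O(h^\infty)$. Let $\Sigma\subset\R^d$ be the set of points having no neighborhood on which $u$ is negligible. It is closed, bounded by \eqref{e:far}, and nonempty by the normalization. Choose $x_0\in\Sigma$ with $|x_0|$ maximal. Then
\begin{equation}\label{e:extreme}
u\text{ is locally negligible in }\{|x|>|x_0|\}.
\end{equation}
Every line through $x_0$ has at least one open half in this set.

We shall show that if $x_0\in\Gamma$, then $\phi$ is negligible near $x_0$. This gives a contradiction, as follows. The distribution $(-h^2\Delta-z^2)u$ is a double layer on $\Gamma$ with density $\pm h^2\phi$. So it is negligible in $H^{-2}$ near $x_0$, whether or not $x_0\in\Gamma$. By ellipticity and propagation of singularities, $\WF(u)$ is then contained in $\{|\xi|=1\}$ and invariant under the straight line flow near $x_0$. Now \eqref{e:extreme} gives $x_0\notin\Sigma$.

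Let therefore $x_0\in\Gamma$ and $q_0=(x_0,\xi_0)\in T^*\Gamma$. By \eqref{e:ell}, it suffices to prove that $q_0\notin\WF(\phi)$ when $|\xi_0|\le1$.

\subsection{Hyperbolic points}
Let $|\xi_0|<1$. We use the standard factorization. Solving a Riccati equation symbolically gives tangential operators $\Lambda_\pm(y)$, with principal symbols $\pm\sqrt r$, such that $\Lambda_\pm^2-ih\Lambda_\pm'=R$ microlocally near $(0,q_0)$. There $f_\pm=(hD_y-\Lambda_\mp)U$ solves $(hD_y+\Lambda_\mp)f_\pm=O(h^\infty)$ on each side of $\Gamma$. This first order equation propagates along the line through $x_0$ with direction $\xi_0\pm\theta\nu$, up to $y=0$.

By \eqref{e:extreme}, $u$ is negligible near one open half of that line. Let $j_\pm\in\{1,2\}$ be the side of $\Gamma$ on which this half begins. The boundary value of $f_\pm$ from that side is negligible at $q_0$. By \eqref{e:U}, $(\Lambda_\mp+ihH)u_{j_\pm}=-i\e A\phi$ at $q_0$. Thus
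\[
u_{j_\pm}=\e B_\pm\phi\quad\text{microlocally at }q_0,
\]
where $B_\pm$ has principal symbol $\pm i/(v\theta)$. If $j_+=j_-$, then $(B_+-B_-)\phi$ is negligible at $q_0$, and $B_+-B_-$ is elliptic. If $j_+\ne j_-$, then $(I\pm\e(B_+-B_-))\phi$ is negligible at $q_0$ for one choice of sign, and this operator is elliptic too. In both cases $q_0\notin\WF(\phi)$.

\subsection{Glancing points at which the geodesic leaves the ball}\label{s:flat}
Now let $|\xi_0|=1$, and put $\kappa=\partial_yr(0,q_0)=2\,d\nu(\xi_0)\cdot\xi_0$. In this subsection we assume that either $x_0\cdot\xi_0\ne0$, in which case we put $k=1$, or $x_0\cdot\xi_0=\kappa=0$, in which case we put $k=2$.

Choose coordinates $(t,\omega,r_0)$ on $T^*\Gamma$, centered at $q_0$, in which $-\frac12H_{r_0}=\pm\partial_t$. The $t$ axis projects to a geodesic $x(t)$ of $\Gamma$ with $\ddot x(0)=-\frac12\kappa\nu$. We choose the sign so that $x_0\cdot\dot x(0)\ge0$. Then $|x(t)|^2\ge|x_0|^2+ct^k$ for small $t>0$.

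For small $s>0$, independent of $h$, put $\ell=s^{k+1/2}$, $\ell_1=s^{k+5/4}$ and
\[
\Phi=1+\frac ts-\frac{y^2+|\omega|^2}{\ell^2}-\frac{r_0^2}{\ell_1^2},\qquad\mathcal D=\{\Phi>0,\ t<3s\}.
\]
The set $\mathcal D$ contains $(0,q_0)$. On it $|t|\le3s$, $|y|,|\omega|\le2\ell$ and $|r_0|\le2\ell_1$. Since $\ell\ll s^k$, \eqref{e:extreme} shows that $U$ is negligible near $\overline{\mathcal D}\cap\{t\ge s\}$. On $\mathcal D$ we also have $H_r=H_{r_0}+O(\ell)$ and $\partial_yr=O(s^{k-1})$. Hence, with constants independent of $s$,
\begin{equation}\label{e:Phi}
\begin{gathered}
|\partial_y\Phi|\le4/\ell,\qquad-\tfrac12H_r\Phi=\pm s^{-1}\big(1+O(s^{1/4})\big),\\
|r|\le C(\ell_1+\ell s^{k-1})\le Cs^{1/4}\ell^2/s^2 .
\end{gathered}
\end{equation}

Let $\chi_0(x)=e^{-1/x}1_{x>0}$. Let $\chi_1\in C^\infty(\R;[0,1])$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $0<c<1$ put
\[
a=\chi_1(t/s)^2\chi_0(\Phi-c),\qquad e=\chi_1(t/s)\,\chi_0'(\Phi-c)^{1/2},\qquad Q=\Op(e),\qquad W=QU .
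\]
Take $\tilde Q$ microsupported in $\mathcal D$ and equal to the identity near $\supp a$, and let $\cN=\|\tilde QU\|_{H^1_h(\cC)}$. We omit negligible terms from now on.

Consider $I(y)=\Im\la\Op(a)hU',U\ra$. By \eqref{e:U},
\[
\int_{y\neq0} I'\,dy=\Im\la\Op(\partial_ya)hU',U\ra_\cC-\tfrac12\la\Op(H_ra)U,U\ra_\cC+O(h\cN^2).
\]
The left hand side equals $-\jump I$. The operators $\Op(a)$, $A$ and $H$ are self-adjoint, so \eqref{e:U} and \eqref{e:tr} give
\[
\jump I=\e\Im\la\Op(a)A\phi,\phi\ra+h\jump{\Im\la\Op(a)HU,U\ra}=O(\e+h)\cN^2 .
\]
We have $\partial_ya=e^2\partial_y\Phi$, and $H_ra=e^2H_r\Phi$ outside $\{t\ge s\}$. By \eqref{e:Phi} and G\aa rding's inequality,
\[
\frac1{2s}\|W\|_\cC^2\le\frac C\ell\|hW'\|_\cC\|W\|_\cC+C_s(\e+h)\cN^2 .
\]
On the other hand, Lemma \ref{l:energy} and \eqref{e:Phi} give
\[
\|hW'\|^2_\cC\le Cs^{1/4}\frac{\ell^2}{s^2}\|W\|^2_\cC+C_s\tau_0\cN^2 .
\]
The constants $C$ do not depend on $s$ or $c$. Fixing $s$ small, we conclude that
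\[
\|QU\|^2_{H^1_h(\cC)}\le C_s(\e+\tau_0)\cN^2\le C_sh^{5\sigma}\cN^2 .
\]
Every point of $\mathcal D$ lies in $\{t\ge s\}$ or in the elliptic set of such a $Q$. So if $U$ is $O(h^j)$ in $H^1_h$ microlocally on $\mathcal D$, then it is $O(h^{j+\sigma})$ there. By induction $U$ is negligible on $\mathcal D$, and $q_0\notin\WF(\phi)$.

\subsection{The remaining glancing points}
Finally let $|\xi_0|=1$, $x_0\cdot\xi_0=0$ and $\kappa\ne0$. Here a wave could glide along $\Gamma$ without leaving the ball. We show that it would have to radiate on the other side of $\Gamma$.

The substitution $y\mapsto-y$ preserves the form of \eqref{e:U}, so we may assume that $\kappa>0$. Then $y$ is convex along short segments of all lines close to $x_0+t\xi_0$. Moreover $|x_0+t\xi_0|>|x_0|$ for all $t\ne0$. Let $Y=h^{2/5}$. Apply Lemma \ref{l:free} with $t_0$ small and $\mathcal O$ a small neighborhood of $(x_0,\xi_0)$, and use \eqref{e:extreme}. We obtain a neighborhood $\mathcal U\subset T^*\Gamma$ of $q_0$ such that
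\begin{equation}\label{e:atY}
QU\text{ is negligible for }Y/2\le y\le2Y .
\end{equation}
Here and below $Q\prec\tilde Q$ are arbitrary operators, independent of $y$ and microsupported in $\mathcal U$.

Shrink $\mathcal U$, and choose a self-adjoint $X$ which is microlocally the identity on $\mathcal U$ and whose symbol takes values in $[0,1]$ and is supported where $\partial_yr|_{y=0}>0$. Replace $R(y)$ by
\[
R_0+\int_0^y(XR'X+I-X^2)\,dy .
\]
This changes $RQ$ negligibly, and now $R'\ge c>0$ for small $|y|$.

\emph{Step 1.} The function $QU$ solves $h^2(QU)''+RQU=hB\tilde QU+O(h^\infty)$, where $B=h^{-1}[R,Q]\in\Psi^0(\Gamma)$. By Lemma \ref{l:mono} and \eqref{e:disj}, for every step $g$,
\begin{equation}\label{e:loc}
\cE_{g,\tau_0}[QU]'\ge-C\big(h^2\tau_0^{-3}+\tau_0^{-1/2}\big)\cE_{\tilde g,\tau_0}[\tilde QU]-O(h^\infty).
\end{equation}
Note that $Y(h^2\tau_0^{-3}+\tau_0^{-1/2})\le Ch^{1/20}$. Integrate \eqref{e:loc} from $y>0$ to $Y$, use \eqref{e:atY}, and iterate. It follows that $\cE_{g,\tau_0}[QU]$ is negligible on $(0,Y]$ for all $g$ and $Q$.

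In particular $g_{\tau_0}Qu_2$ and $g_{\tau_0}QhU'(+0)$ are negligible for all $g$ and $Q$. By \eqref{e:disj} and the relations
\[
\phi=\e^{-1}V_0(hU'(+0)-hHu_2),\qquad u_1=u_2-\phi,\qquad hU'(-0)=hU'(+0)-hH\phi,
\]
the same holds for $u_1$ and $hU'(-0)$. Now integrate \eqref{e:loc} from $y\in[-Y,0)$ to $0$, and iterate again. We conclude that
\begin{equation}\label{e:nohyp}
1_{[\tau_0,\infty)}(R(y))\,QU(y)\text{ is negligible for }0<|y|\le Y .
\end{equation}

\emph{Step 2.} Let $W=\zeta(y/Y)QU$, where $\zeta\in\Cc((-1,1);[0,1])$ and $\zeta(0)=1$. By Lemma \ref{l:energy} and \eqref{e:nohyp},
\begin{equation}\label{e:small}
\|hW'\|^2_\cC+\la|R|W,W\ra_\cC\le C\tau_0\cN^2+O(h^\infty).
\end{equation}
We compare this with an uncertainty principle on the scale $\tau=h^{2/3}$. Let $f$ be real and bounded with $f'=p^2$, where $p\in\Cc(\R)$ is real and equals $1$ on $[-1,1]$. By \eqref{e:sq}, $\tau\,\partial_yf_\tau\ge c\,p_\tau^2-Ch^{2/3}$. Integrating $\partial_y\la f_\tau W,W\ra$ on both sides of $y=0$ and using \eqref{e:tr}, we get
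\[
\|p_\tau W\|_\cC^2\le Ch^{-1/3}\|W\|_\cC\|hW'\|_\cC+Ch^{2/3}\|W\|_\cC^2 .
\]
Since $I\le p_\tau^2+|R|/\tau$, this and \eqref{e:small} give
\[
\|W\|^2_\cC\le Ch^{-2/3}\big(\|hW'\|^2_\cC+\la|R|W,W\ra_\cC\big)\le Ch^\sigma\cN^2+O(h^\infty).
\]
Thus $\|W\|^2_{H^1_h(\cC)}\le Ch^\sigma\cN^2+O(h^\infty)$. Iterating in $\zeta$ and $Q$, we find that $W$ is negligible. Hence $q_0\notin\WF(\phi)$. This completes the proof of Theorem \ref{t:general}.\qed

\appendix
\section{Model cases}\label{s:model}

We prove Theorem \ref{t:sharp} by separation of variables. For $d=2$ and $\alpha>1/2$, part (1) is in \cite[Appendix A]{G1}. The Bessel asymptotics are those of \cite[\S\S10.17, 10.20]{NIST}.

\subsection{Concentric spheres}
Let $\Gamma$ consist of the spheres of radii $r_j=1+(j-1)\sqrt2$, $1\le j\le m$. It bounds the union $\Omega$ of every second component of its complement. Let $V=h^\alpha$ and $h^{-1}=n\pi+(d-1)\pi/4$, where $n\to\infty$ through integers with $|\sin(\sqrt2/h)|\ge1/2$. We look for radial solutions $u(r)$ with $|\lambda-h^{-1}|\le c$, where $c$ is small. Here primes denote derivatives in the radius $r$.

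Between the spheres, $r^{(d-1)/2}(u,hu')$ is propagated over a distance $t$ by
\[
\begin{pmatrix}\cos\lambda t&\sin\lambda t\\-\sin\lambda t&\cos\lambda t\end{pmatrix}+O(h).
\]
The outgoing solution has $hu'/u=i+O(h)$ at $r_m+0$, and we continue it inward. Suppose that $u/(hu')=O(1)$ at $r_j+0$. The transmission condition gives $u/(hu')=-\e^{-1}+O(1)$ at $r_j-0$, so the size of $(u,hu')$ is multiplied by a factor $\asymp\e^{-1}$. Since $|\sin\sqrt2\lambda|\ge1/4$, we again have $u/(hu')=O(1)$ at $r_{j-1}+0$. By induction, $hu'/u$ at $1-0$ is holomorphic in $\lambda$ and $O(\e)$.

The solution regular at the origin is a multiple of $r^{1-d/2}J_{d/2-1}(\lambda r)$. It has $hu'/u=-\tan(\lambda-h^{-1})+O(h)$ at $r=1$. By Rouch\'e's theorem the two quotients agree at some $\lambda=h^{-1}+o(1)$, which is a resonance.

Normalize $u(1-0)=1$. Then $\int_0^{r_m}|u|^2r^{d-1}dr=\frac12+o(1)$. The flux $\Im(\bar u\,hu')$ at $r_m+0$ is $\asymp\e^{2m}$, and it equals $(1+o(1))\e^2$ if $m=1$. Formula \eqref{e:flux}, which also holds at radius $r_m+0$, gives $-\Im\lambda\asymp\e^{2m}$, and $-\Im\lambda=(1+o(1))\e^2$ if $m=1$. Since $\cS=1$ for the unit ball with $v=1$, this proves (1) and (2).

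\subsection{Negative coupling}
On the unit disk, solutions of \eqref{e:main} with angular momentum $n$ exist when
\[
f(\lambda,V)=\tfrac{i\pi}2\lambda^2VJ_n'(\lambda)^2,\qquad f(\lambda,V):=1+\tfrac\pi2\lambda^2VJ_n'(\lambda)Y_n'(\lambda).
\]
Let $2/3<\alpha<1$ and $\lambda=n-sn^{2\alpha-1}$ with $s\in\mathbb C$, $|s-2|\le1$. The argument of the Airy functions in the uniform asymptotics is $(2^{1/3}+o(1))sn^{2\alpha-4/3}$, which tends to infinity in the sector $|\arg|<\pi/4$. Hence, uniformly in $s$,
\[
J_n'(\lambda)=O(n^{-\infty}),\qquad\pi\lambda^2J_n'(\lambda)Y_n'(\lambda)=(1+o(1))\sqrt{n^2-\lambda^2}=(1+o(1))\sqrt{2s}\,n^\alpha .
\]
So $f=1-\sqrt{s/2}+o(1)$ whenever $V=-(1+o(1))n^{-\alpha}$. By the intermediate value theorem there is a real $\lambda_n$, with $s\to2$, such that $f(\lambda_n,-\lambda_n^{-\alpha})=0$. Put $h=1/\lambda_n$ and fix $V=-h^\alpha$. By Cauchy's estimates, $\partial_sf\to-1/4$ at $\lambda_n$ and $\partial_s^2f$ is bounded nearby. Rouch\'e's theorem now gives a resonance $\lambda=h^{-1}+O(h^\infty)$. This proves (3).\qed

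\begin{thebibliography}{NIST}

\bibitem[BHT]{BHT} A.~Barnett, A.~Hassell and M.~Tacy, \emph{Comparable upper and lower bounds for boundary values of Neumann eigenfunctions and tight inclusion of eigenvalues}, Duke Math. J. \textbf{167} (2018); arXiv:1512.04165.

\bibitem[BLL]{BLL} J.~Behrndt, M.~Langer and V.~Lotoreichik, \emph{Schr\"odinger operators with $\delta$ and $\delta'$-potentials supported on hypersurfaces}, Ann. Henri Poincar\'e \textbf{14} (2013); arXiv:1210.4709.

\bibitem[DZ]{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem[Ex]{Ex} P.~Exner, \emph{Leaky quantum graphs: a review}, Proc. Sympos. Pure Math. 77, Amer. Math. Soc., 2008.

\bibitem[G1]{G1} J.~Galkowski, \emph{Distribution of resonances in scattering by thin barriers}, Mem. Amer. Math. Soc. \textbf{259} (2019); arXiv:1404.3709.

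\bibitem[G2]{G2} J.~Galkowski, \emph{The quantum Sabine law for resonances in transmission problems}, Pure Appl. Anal. \textbf{1} (2019); arXiv:1511.05091.

\bibitem[GS]{GS} J.~Galkowski and H.~Smith, \emph{Restriction bounds for the free resolvent and resonances in lossy scattering}, Int. Math. Res. Not. (2015); arXiv:1401.6243.

\bibitem[GL]{GL} P.~G\'erard and \'E.~Leichtnam, \emph{Ergodic properties of eigenfunctions for the Dirichlet problem}, Duke Math. J. \textbf{71} (1993).

\bibitem[HT]{HT} A.~Hassell and T.~Tao, \emph{Upper and lower bounds for normal derivatives of Dirichlet eigenfunctions}, Math. Res. Lett. \textbf{9} (2002); arXiv:math/0202140.

\bibitem[MS]{MS} R.~Melrose and J.~Sj\"ostrand, \emph{Singularities of boundary value problems. I}, Comm. Pure Appl. Math. \textbf{31} (1978).

\bibitem[Mi]{Mi} L.~Miller, \emph{Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary}, J. Math. Pures Appl. \textbf{79} (2000).

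\bibitem[NIST]{NIST} F.~Olver, D.~Lozier, R.~Boisvert and C.~Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge Univ. Press, 2010.

\bibitem[PV]{PV} G.~Popov and G.~Vodev, \emph{Resonances near the real axis for transparent obstacles}, Comm. Math. Phys. \textbf{207} (1999).

\bibitem[Ta]{Ta} D.~Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998).

\bibitem[Zw]{Zw} M.~Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
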